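# A one-page proof of the optimal lower bound for symmetric modular circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m$ have exactly $r\ge2$ distinct prime divisors. Pago proved that the smallest symmetric $\mathrm{MOD}_m$-circuit for $\mathrm{AND}_n$, of any depth, has size $2^{\Theta(n^{1/r}\log n)}$, and extended this to nested block symmetry. We prove both lower bounds by one short argument. It examines two inputs and one wire of the circuit, and uses only the orbit–stabiliser theorem and a double count. We also prove the matching upper bounds, so the paper is self-contained. Finally, we show that the argument gives the right leading term in the exponent.

## 1. Introduction

### The model

Fix an integer $m$ with exactly $r\ge2$ distinct prime divisors. We write $[N]=\{1,\dots,N\}$. The letter $p$ always denotes a prime, and $v_p$ is the $p$-adic valuation.

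A *circuit* is a directed acyclic multigraph with a single sink, the output gate. Its sources are the input gates, one for each variable $x_1,\dots,x_n$. Let $w(u,g)\ge0$ be the number of wires from $u$ to $g$. Each non-input gate $g$ has an accepting set $R_g\subseteq\mathbb Z_m$, and its value $g(x)\in\{0,1\}$ is given by
$$
g(x)=1\iff \Big(\sum_u w(u,g)\,u(x)\Big)\bmod m\ \in R_g .
$$
The *size* is the number of gates plus wires. The *depth* is the length of a longest path.

An *automorphism* is a permutation of the gates that preserves wire multiplicities and accepting sets. It permutes the input gates and fixes the output gate. A circuit is *fully symmetric* if every permutation of its input gates extends to an automorphism. The extension need not be unique.

More generally, let $\mathcal T$ be a rooted tree of height $h$ in which each node at height $i\ge1$ has $k_i$ children. Identify its $n=k_1\cdots k_h$ leaves with the variables, and put $k=\max_i k_i$. A circuit is *$\mathcal T$-symmetric* (nested block symmetric) if every permutation of the leaves induced by an automorphism of $\mathcal T$ extends to an automorphism of the circuit. Full symmetry is the case $h=1$, $k=n$. In asymptotic statements, $m$ and $h$ are fixed and $k\to\infty$.

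### The theorem and its history

**Theorem 1** (Pago [9, Theorems 1.1 and 1.2]).

(a) *Every $\mathcal T$-symmetric circuit computing $\mathrm{AND}_n$, of any depth, has $2^{\Omega(k^{1/r}\log k)}$ gates.*

(b) *There is such a circuit of depth $2h$ and size $2^{O(k^{1/r}\log k)}$.*

*In particular, the least size of a fully symmetric circuit for $\mathrm{AND}_n$ is $2^{\Theta(n^{1/r}\log n)}$, and depth $2$ achieves this bound.*

(The introduction of [9] says "at least $r$" prime divisors. Its lower bounds are proved with $r$ the exact number, as they must be in view of (b).)

The depth-2 upper bound is due to Idziak, Kawałek and Krzaczkowski [6] and to Chapman and Williams [3], building on Barrington, Beigel and Rudich [1]. Lower bounds for symmetric modular circuits began with Kawałek and Weiß [7], who treated $\mathrm{MOD}_q\circ\mathrm{MOD}_p\circ\mathrm{AND}_d$ circuits for primes $p,q$.

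To my knowledge, Pago's is the only previous proof of (a). It has four stages.

1. The circuit is made rigid, so that permutations of the inputs extend uniquely.
2. Every gate is given a small canonical support. This uses the uniqueness of minimal supports [2] and the support theorem of Dawar and Wilsenach [4], which rests on the description of the subgroups of small index in alternating groups [5, §5.2].
3. An induction shows that every gate computes a periodic function under every assignment to its support. It counts the children of a gate by the bit patterns on their ordered supports, and uses the period of binomial coefficients modulo $m$.
4. For $h>1$, blockwise versions of supports and periods are developed, and the induction is adapted to them.

Krishan and Sarma [8] give a different argument. They convert the circuit to a symmetric torus polynomial and apply a degree lower bound for such polynomials. Their bound for fully symmetric circuits of depth $d$ is $2^{\tilde\Omega(n^{1/O(d)})}$. It weakens with the depth and does not give (a).

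### What is new

The main contribution is the proof of (a) in Section 2. It needs none of the four stages above and no polynomial approximation. It treats all trees at once, and it drops the hypothesis $k_i>8$ made in [9].

The idea is to ask only whether the stabiliser of a gate is transitive. Structure theory enters the support theorem in order to control large transitive subgroups. Here a transitive stabiliser is the easy case, because the argument simply moves down to that gate. An intransitive stabiliser preserves a proper subset, and counting the images of that subset gives the bound.

Section 3 gives a short proof of (b), following the known constructions. Section 4, which is not needed for Theorem 1, sharpens the theorem by determining the logarithm of the optimal size up to a factor $1+o(1)$.

## 2. The lower bound

For an integer $s\ge1$ put
$$
L(s)=m\prod_{p\mid m}p^{\lfloor\log_p s\rfloor}.
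$$
This number appears as a period in [9]. We need only two facts about it:
$$
(s+1)^r\le L(s)\le m s^r, \tag{1}
$$
$$
\text{if } 1\le j\le s \text{ and } L(s)\mid jc, \text{ then } m\mid c. \tag{2}
$$
Fact (1) holds because $p^{\lfloor\log_p s\rfloor}\le s$, $\ p^{\lfloor\log_p s\rfloor+1}\ge s+1$ and $m\ge\prod_{p\mid m}p$. Fact (2) holds because $v_p(j)\le\lfloor\log_p s\rfloor$, which forces $v_p(c)\ge v_p(m)$ for each $p\mid m$.

**Proposition 2.** *Let $s\ge1$ and $N=L(s)$. Let $C$ be a circuit computing $\mathrm{AND}_n$, and let $B_1,\dots,B_N$ be disjoint nonempty sets of input gates. Suppose that every permutation of these $N$ sets is induced by an automorphism of $C$. Then the number of gates of $C$ is at least*
$$
\binom{N}{s+1}\ \ge\ (s+1)^{(r-1)(s+1)} .
$$

*Proof.* Let $G$ be the group of all automorphisms of $C$ that permute the sets $B_i$ among themselves. It acts on the gates. It also acts on the index set $[N]$, where it induces every permutation. Write $G_u$ for the stabiliser of a gate $u$.

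Let $x$ be the all-ones input, and obtain $y$ from $x$ by setting the variables in $B_1\cup\dots\cup B_N$ to $0$. Both inputs are $G$-invariant. By induction from the input gates, gates in the same $G$-orbit therefore have the same value on $x$, and the same value on $y$.

Call a gate $u$ *sensitive* if $u(x)\ne u(y)$, and *transitive* if $G_u$ is transitive on $[N]$.

**Step 1: choose a gate.** The output gate is sensitive and transitive. Let $g$ be the first gate, in a topological order, with both properties. A sensitive input gate lies in some $B_i$, so its stabiliser fixes $i$ and is not transitive. Hence $g$ is not an input gate.

**Step 2: choose a wire into it.** Since $g$ is sensitive,
$$
\sum_u w(u,g)\,\big(u(x)-u(y)\big)\not\equiv0\pmod m .
$$
The summand is constant on each $G_g$-orbit of gates. So there is a $G_g$-orbit $O$ with $m\nmid|O|$ on which the summand is nonzero.

Fix $u\in O$. This gate feeds into $g$ and is sensitive. By the choice of $g$, it is not transitive. So $G_u$ has an orbit $A\subseteq[N]$ with $1\le|A|\le N/2$.

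**Step 3: $A$ is large.** To each gate $\sigma u\in O$, where $\sigma\in G_g$, attach the set $\sigma A$. This is well defined: if $\sigma u=\tau u$, then $\tau^{-1}\sigma\in G_u$, and so $\sigma A=\tau A$.

We obtain a family of $|O|$ sets of size $|A|$, counted with repetition. The group $G_g$ permutes this family and is transitive on $[N]$, so every point of $[N]$ lies in the same number of its members. Hence
$$
N \ \text{ divides }\ |A|\cdot|O| .
$$
Since $m\nmid|O|$, fact (2) gives $|A|\ge s+1$.

**Step 4: $u$ has many images.** The group $G_u$ is contained in the setwise stabiliser $G_A$ of $A$, and $G$ maps $A$ to every subset of $[N]$ of the same size. Using $s+1\le|A|\le N/2$ and then (1), we find that the $G$-orbit of $u$ has size
$$
[G:G_u]\ \ge\ [G:G_A]=\binom N{|A|}\ \ge\ \binom N{s+1}\ \ge\ \Big(\frac N{s+1}\Big)^{s+1}\ \ge\ (s+1)^{(r-1)(s+1)}. \qquad\blacksquare
$$

The double count in Step 3 is classical. Rivest and Vuillemin [10] use it in their work on evasiveness.

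**Proof of Theorem 1(a).** Let $k\ge m$ and $s=\lfloor(k/m)^{1/r}\rfloor$. Then $s\ge1$, and $N=L(s)\le k$ by (1). Take a node of $\mathcal T$ with $k$ children and choose $N$ of them. Let $B_i$ be the set of leaves of the subtree rooted at the $i$th chosen child. (For full symmetry, simply $B_i=\{x_i\}$.)

Automorphisms of $\mathcal T$ permute these subtrees arbitrarily, so Proposition 2 applies. Since $s+1>(k/m)^{1/r}$, the number of gates is at least
$$
(k/m)^{(1-1/r)\,(k/m)^{1/r}}=2^{\Omega(k^{1/r}\log k)}. \qquad\blacksquare
$$

**Remark (other functions).** Steps 1–4 work for any group $G$ of automorphisms that permutes the $B_i$ in all possible ways, and any $G$-invariant inputs $x,y$ that agree outside the $B_i$ and satisfy $C(x)\neq C(y)$.

Let $C$ be any fully symmetric circuit with $n\ge N$ inputs and fewer than $\binom N{s+1}$ gates. Take $B_i=\{x_i\}$, and let $G$ consist of the automorphisms fixing $x_{N+1},\dots,x_n$. We get $C(0^Nb)=C(1^Nb)$ for all $b\in\{0,1\}^{n-N}$. So $C$ has period $N$ as a function of the Hamming weight. This recovers the periodicity found in [9], and with it the lower bounds for OR and MAJORITY.

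## 3. The upper bound

In this section $z$ is the number of zeros among $d\ge1$ Boolean variables $x_1,\dots,x_d$.

**Lemma 3.** *Let $D\ge1$ and $c_1,\dots,c_D\in\mathbb Z$. The condition*
$$
\sum_{j=1}^D c_j\binom zj\equiv0\pmod m
$$
*is decided by a fully symmetric circuit of depth $2$ and size $2^{O(D)}\sum_{j\le D}\binom dj$.*

*Proof.* Let $\ell$ be a prime divisor of $m$. For a nonempty set $S\subseteq[d]$, a vector $a\in[\ell]^S$ and $b\in\{0,1\}$, let $u_{\ell,S,a,b}$ be a gate that tests whether $\sum_{i\in S}a_ix_i\equiv b\pmod\ell$. This is a single $\mathrm{MOD}_m$ gate, since $\ell\mid m$. For $j\ge1$ we have
$$
\ell^{\,j}\binom zj=\sum_{|S|=j}\ \sum_{a\in[\ell]^S}\big(u_{\ell,S,a,0}(x)-u_{\ell,S,a,1}(x)\big). \tag{3}
$$
Indeed, if $x$ vanishes on $S$, the inner sum is $\ell^{\,j}$. Otherwise $\sum_{i\in S} a_ix_i$ is equidistributed modulo $\ell$ as $a$ varies, and the inner sum is $0$.

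Apply (3) with two different prime divisors $\ell$ of $m$. Their $j$th powers are coprime, so $\binom zj$ is an integer combination of the two right-hand sides. Thus $\sum_j c_j\binom zj$ is an integer combination of the gates $u_{\ell,S,a,b}$ with $|S|\le D$, and the coefficients depend only on $\ell$, $|S|$ and $b$. Reduce the coefficients modulo $m$ into $[m]$, and use them as wire multiplicities into an output gate with accepting set $\{0\}$.

A permutation $\pi$ of $[d]$ extends to the automorphism $u_{\ell,S,a,b}\mapsto u_{\ell,\pi S,a\circ\pi^{-1},b}$. Each set $S$ accounts for at most $4m^D$ gates, and each of these meets at most $m(D+1)$ wires. $\blacksquare$

**Proof of Theorem 1(b).** We first build a fully symmetric circuit for $\mathrm{AND}_d$ for each $d\le k$, using the polynomial of [1]. For $p\mid m$, let $q_p$ be the least power of $p$ exceeding $k^{1/r}$, and put
$$
F_p(z)=\sum_{j=1}^{q_p-1}(-1)^j\binom zj .
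$$
This is the sum of the coefficients of $X,\dots,X^{q_p-1}$ in $(1-X)^z$. Since $(1-X)^{q_p}\equiv1-X^{q_p}\pmod p$, the residue of $F_p(z)$ modulo $p$ depends only on $z \bmod q_p$. Moreover $F_p(0)=0$, and $F_p(z)=(1-1)^z-1=-1$ for $0<z<q_p$. Hence
$$
F(z):=\sum_{p\mid m}\frac mp\,F_p(z)\ \equiv\ -\sum_{p\mid m,\ q_p\nmid z}\frac mp\pmod m .
$$

If $z=0$, the last sum is empty. If $1\le z\le k$, some prime $p$ occurs in it, because $\prod_p q_p>k$. Then $p^{v_p(m)}$ divides every term except $m/p$, so $m\nmid F(z)$.

Thus $m\mid F(z)$ exactly when $z=0$. Lemma 3, with $D=\max_p q_p\le mk^{1/r}$, gives a fully symmetric depth-2 circuit for $\mathrm{AND}_d$ of size $2^{O(k^{1/r}\log k)}$.

*Composition along the tree.* At each node of $\mathcal T$ of height $i\ge1$, place a copy of the circuit for $\mathrm{AND}_{k_i}$. Its inputs are the output gates at the children of the node, or the variables if $i=1$. The resulting circuit computes $\mathrm{AND}_n$ in depth $2h$. It uses at most $hk^h$ copies, so its size is $2^{O(k^{1/r}\log k)}$.

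An automorphism $\pi$ of $\mathcal T$ maps the children of a node $v$ bijectively to those of $\pi v$. By full symmetry, this bijection extends to an isomorphism from the copy at $v$ to the copy at $\pi v$. Different copies meet only in their input and output gates, where these isomorphisms agree. Together they form an automorphism of the whole circuit. $\blacksquare$

This completes the proof of Theorem 1.

## 4. The leading term in the exponent

Pago's explicit lower bound is $\binom{k}{(k/m)^{1/r}}$. We do not claim that Proposition 2 beats it for every $k$. The next result shows, however, that no lower bound valid for all depths can improve on Proposition 2 except in lower-order terms of the exponent.

**Theorem 4.** *Let $k\ge m$, and let $t$ be the least positive integer with $L(t)>k$. Then $(k/m)^{1/r}<t\le k^{1/r}$, and the least size $M$ of a $\mathcal T$-symmetric circuit for $\mathrm{AND}_n$ satisfies*
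$$
t^{(r-1)t}\ \le\ M\ \le\ 2^{O(t)}\,t^{(r-1)t}.
$$
*The upper bound is achieved in depth $4h$.*

*Proof.* Since $L(1)=m$, we have $t\ge2$. By (1),
$$
t^r\le L(t-1)\le k<L(t)\le mt^r ,
$$
which gives the bounds on $t$. For the lower bound on $M$, apply Proposition 2 with $s=t-1$, choosing the sets $B_i$ as in the proof of Theorem 1(a).

For the upper bound, we claim that for every $z$ with $1\le z\le k$ there is a $j\in[t]$ with $m\nmid\binom zj$. Since $L(t)\nmid z$, some $p\mid m$ satisfies
$$
v_p(z)<v_p(m)+\lfloor\log_p t\rfloor .
$$
Put $c=\min\{v_p(z),\lfloor\log_p t\rfloor\}$ and $j=p^c\le t$. As $j\mid z$, we have $v_p(z-i)=v_p(i)$ for $0<i<j$. Therefore
$$
\binom zj=\frac zj\prod_{i=1}^{j-1}\frac{z-i}{i}
$$
has $p$-adic valuation $v_p(z)-c<v_p(m)$. This proves the claim.

So for $d\le k$, the function $\mathrm{AND}_d$ is the conjunction of the $t$ conditions $m\mid\binom zj$, for $j\in[t]$. By Lemma 3, each condition has a fully symmetric depth-2 circuit of size at most
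$$
2^{O(t)}\sum_{j\le t}\binom kj\ \le\ 2^{O(t)}\Big(\frac{ek}t\Big)^t\ \le\ 2^{O(t)}\,t^{(r-1)t},
$$
where the last step uses $k<mt^r$.

Feed the $t$ outputs into a depth-2 circuit for $\mathrm{AND}_t$ of size $2^{O(t^{1/r}\log t)}\le 2^{O(t)}$, given by Theorem 1(b). The combined circuit has depth $4$. It is fully symmetric, because automorphisms of the $t$ lower circuits fix their outputs and so extend by the identity on the upper circuit.

Finally, compose along the tree as in Section 3. This multiplies the depth by $h$ and the size by at most $hk^h\le2^{O(t)}$. $\blacksquare$

## References

[1] D. A. M. Barrington, R. Beigel and S. Rudich. Representing Boolean functions as polynomials modulo composite numbers. *Computational Complexity* 4 (1994), 367–382.

[2] A. Blass, Y. Gurevich and S. Shelah. Choiceless polynomial time. *Annals of Pure and Applied Logic* 100 (1999), 141–187.

[3] B. Chapman and R. Williams. Smaller ACC⁰ circuits for symmetric functions. *ITCS 2022*.

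[4] A. Dawar and G. Wilsenach. Symmetric arithmetic circuits. *ICALP 2020*; arXiv:2002.06451.

[5] J. D. Dixon and B. Mortimer. *Permutation Groups*. Springer, 1996.

[6] P. M. Idziak, P. Kawałek and J. Krzaczkowski. Complexity of modular circuits. *LICS 2022*.

[7] P. Kawałek and A. Weiß. Violating constant degree hypothesis requires breaking symmetry. *STACS 2025*; arXiv:2311.17440.

[8] V. Krishan and J. Sarma. On CC⁰ lower bounds for AND via torus polynomials. arXiv:2607.10236, 2026.

[9] B. Pago. Optimal lower bounds for symmetric modular circuits. *ICALP 2026*, LIPIcs 374, 187:1–187:20; arXiv:2604.04760.

[10] R. L. Rivest and J. Vuillemin. On recognizing graph properties from adjacency matrices. *Theoretical Computer Science* 3 (1976), 371–384.
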